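\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\ideal}{\mathrm{ideal}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the ideal mixture approximation]
{A short proof of the ideal mixture approximation\\ of cluster size distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

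\medskip

\begin{quote}
Jansen and K\"onig showed that a dilute classical gas with an attractive pair
potential is close to an ideal mixture of clusters. We give a short proof of their
bounds, with smaller errors. The difference between the true and the ideal
constrained free energy is the exponential rate of the probability that independent
clusters avoid one another. We estimate this probability by inserting the clusters
one at a time, largest first. One supplementary clause of the original comparison
theorem is false as stated. We give a counterexample and prove the clause with the
missing term added.
\end{quote}

\bigskip\noindent
{\it MSC 2020.} Primary 82B21; Secondary 60F10, 82B05.

\medskip\noindent
{\it Keywords and phrases.} Cluster size distribution, ideal mixture, excluded
volume, canonical ensemble, large deviations.

\section{Introduction and main results}

\noindent In the droplet picture of a gas, nearby particles are grouped into
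clusters, and the clusters are treated as molecules that do not interact
\cite{Hill,St63}. Jansen and K\"onig \cite{JK} bounded the error of this
approximation in the canonical ensemble, at low temperature and low density,
allowing for clusters of unbounded size. Their proof builds on estimates from their
work with Metzger \cite{JKM}.

The purpose of this note is to derive their comparison theorem from a union bound.
The same estimate also gives their two theorems on the free energy and its
minimisers. From earlier work we use only the existence of the quantities that
appear in the statements. All references to \cite{JK} are to the arXiv version
dated 20 December 2011.

\subsection{The model}

\noindent The energy of $\vect x=(x_1,\dots,x_N)\in(\R^d)^N$ is
$U_N(\vect x)=\sum_{i<j}v(|x_i-x_j|)$, and $E_N:=\inf U_N$. The standing assumption
is that of \cite{JK}.

\medskip\noindent\textbf{Assumption (V).} {\it For some $r_\hc\geq0$, the potential
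$v\colon[0,\infty)\to\R\cup\{\infty\}$ is infinite on $[0,r_\hc]$, finite on
$(r_\hc,\infty)$ and continuous on $[r_\hc,\infty)\cap(0,\infty)$. It is stable,
that is, $\inf_NE_N/N>-\infty$. Its range $b:=\sup\supp v$ is finite, and $v<0$ on
$(b-\delta,b)$ for some $\delta>0$.}
\medskip

Fix $R>b$ and join two particles when their distance is at most $R$. The connected
components are the \emph{clusters}, and $N_k(\vect x)$ is the number of those with
$k$ particles. Given an inverse temperature $\beta$ and a density $\rho$, let
$\Lambda=[0,L]^d$ have volume $|\Lambda|=N/\rho$, and put
\[
Q_\Lambda(A):=\frac1{N!}\int_{\Lambda^N}\e^{-\beta U_N(\vect x)}\,
\ind\big\{(N_k(\vect x)/|\Lambda|)_{k\in\N}\in A\big\}\,\dd\vect x,
\qquad A\subset[0,\infty)^\N .
\]
We always take $\rho$ below both $1$ and the close-packing density. The
\emph{constrained free energy} $f(\beta,\rho,\cdot)$ is the lower semicontinuous
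function on $[0,\infty)^\N$, with the product topology, such that
\begin{equation}\label{LDP}
\liminf_{N\to\infty}\frac{\log Q_\Lambda(O)}{|\Lambda|}\geq-\beta\inf_Of(\beta,\rho,\cdot),
\qquad
\limsup_{N\to\infty}\frac{\log Q_\Lambda(F)}{|\Lambda|}\leq-\beta\inf_Ff(\beta,\rho,\cdot)
\end{equation}
for open $O$ and closed $F$. It exists by \cite[Theorem 1.1]{JKM}. The free energy
$f(\beta,\rho)$ is its minimum over
\[
\M_\rho:=\Big\{\vect\rho=(\rho_k)_{k\in\N}\in[0,\infty)^\N:\ \sum_kk\rho_k\leq\rho\Big\}.
\]
For $\vect\rho\in\M_\rho$ and $K\in\N$ we write
\[
\rho_{\leq K}:=\sum_{k\leq K}k\rho_k,\qquad \rho_{>K}:=\sum_{k>K}k\rho_k,\qquad
\rho_\infty:=\rho-\rho_{\leq K}-\rho_{>K},
\]
as well as $m_{\leq K}:=\sum_{k\leq K}\rho_k$, $m_{>K}:=\sum_{k>K}\rho_k$ and
$m:=\sum_k\rho_k$.

\subsection{The ideal-mixture model}

\noindent A single cluster of $k$ particles has partition function
\begin{equation}\label{Zcl}
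Z_k^\cl:=\frac1{k!}\int_{(\R^d)^{k-1}}\e^{-\beta U_k(\vect y)}\,
\ind\{\vect y\text{ connected}\}\,\dd y_2\cdots\dd y_k,
\qquad \vect y=(0,y_2,\dots,y_k),
\end{equation}
and free energy per particle $f_k^\cl:=-(\beta k)^{-1}\log Z_k^\cl$. We suppress
the dependence on $\beta$. The limit $f_\infty^\cl:=\lim_kf_k^\cl$ exists and is
finite; see \cite{DS84} and \cite[Section 1.2]{JK}. The constrained free energy of
the ideal mixture is
\[
f^\ideal(\beta,\rho,\vect\rho):=\sum_kk\rho_kf_k^\cl+\rho_\infty f_\infty^\cl
+\frac1\beta\sum_k\rho_k(\log\rho_k-1).
\]
Its minimum over $\M_\rho$ is denoted by $f^\ideal(\beta,\rho)$. The minimiser
$\vect\rho^\ideal$ is unique (see \eqref{entropy} below), and we put
$m^\ideal:=\sum_k\rho_k^\ideal$. The quantity to be estimated is
\[
\Delta(\vect\rho):=\beta\big[f(\beta,\rho,\vect\rho)-f^\ideal(\beta,\rho,\vect\rho)\big].
\]

\subsection{The hypotheses}

\noindent We keep the hypotheses of \cite{JK} and their numbering. The first two
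concern ground states, that is, minimisers of $U_k$. As in \cite{JK}, they are
understood to include the existence of a ground state for every $k$.

\begin{hypo}\label{H1}
For some $r_{\min}>r_\hc$, the potential is uniformly H\"older continuous on
$[r_{\min},\infty)$, and distinct particles of any ground state are at least
$r_{\min}$ apart.
\end{hypo}

\begin{hypo}\label{H2}
For some $c_2>0$ and all $k$, the ground states of $U_k$ have diameter at most
$c_2k^{1/d}$.
\end{hypo}

The other two concern positive temperature. Let
\[
Z_k^{\cl,s}:=\frac1{k!\,s^d}\int_{([0,s]^d)^k}\e^{-\beta U_k(\vect x)}\,
\ind\{\vect x\text{ connected}\}\,\dd\vect x .
\]

\begin{hypo}\label{H3}
For some $c_3>0$ and all large $\beta$,
$\lim_k\frac1k\log Z_k^{\cl,c_3k^{1/d}}=\lim_k\frac1k\log Z_k^\cl$.
\end{hypo}

\begin{hypo}\label{H4}
For some $c_4>0$, all large $\beta$ and all $k$,
$k(f_k^\cl-f_\infty^\cl)\geq c_4k^{1-1/d}$.
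\end{hypo}

\subsection{Results}

\noindent The main theorem holds for every cluster size distribution.

\begin{theorem}[Comparison of the constrained free energies]\label{thm:main}
Assume Hypotheses~\ref{H1} and~\ref{H2}. There are
$\overline\rho,\overline\beta,C>0$ such that, whenever $\beta\geq\overline\beta$,
$K\in\N$, $0<K\rho\leq\overline\rho$ and $\vect\rho\in\M_\rho$,
\begin{equation}\label{main1}
0\leq\Delta(\vect\rho)\leq C\big(\rho_{\leq K}^2+(\rho-\rho_{\leq K})\log\beta\big).
\end{equation}
If Hypothesis~\ref{H3} holds as well, then
\begin{equation}\label{main2}
\Delta(\vect\rho)\leq C\big(\rho_{\leq K}^2+\rho_{>K}\log\beta+m_{\leq K}\,\rho_\infty\big).
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{JK} states, under Hypotheses~\ref{H1} and~\ref{H2} and for
large $\beta$, small $\rho$ and $K<(\rho/3)^{-1/(d+1)}$, that
\begin{equation}\label{JKbound}
0\leq\Delta(\vect\rho)\leq C\big(\rho_{\leq K}^{(d+2)/(d+1)}
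+(\rho-\rho_{\leq K})\log\beta-m_{>K}\log m_{>K}\big).
\end{equation}
This follows from \eqref{main1}, because such $K$ satisfy $K\rho\leq\sqrt{3\rho}$,
and because $\rho_{\leq K},m_{>K}\leq1$.

The last sentence of that theorem adds that, under Hypothesis~\ref{H3}, the factor
$\rho-\rho_{\leq K}$ in \eqref{JKbound} may be replaced by $\rho_{>K}$.
\emph{This clause is false as stated}; a counterexample is given in
Appendix~\ref{app}. It omits the volume from which the infinite clusters exclude the
small ones, and the term $m_{\leq K}\rho_\infty$ in \eqref{main2} accounts for this
volume. By \eqref{main2}, the clause holds as printed whenever
$\rho_\infty\leq\rho_{\leq K}^{1/(d+1)}$.

The correction does not affect Theorems 1.2 and 1.3 of \cite{JK}. We obtain both
with $\rho$ in place of $\rho^{1/(d+1)}$, and the first without
Hypothesis~\ref{H1}. Write
$H(\vect a;\vect b):=\sum_k(b_k-a_k+a_k\log\frac{a_k}{b_k})$ for the relative entropy.

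\begin{theorem}\label{thm:two}
Assume $d\geq2$ and Hypotheses~\ref{H3} and~\ref{H4}. There is $C>0$ such that, for
$\beta$ above and $\rho$ below fixed positive thresholds,
\begin{equation}\label{free}
0\leq f(\beta,\rho)-f^\ideal(\beta,\rho)\leq\frac C\beta\,m^\ideal\rho,
\end{equation}
and every minimiser $\vect\rho$ of $f(\beta,\rho,\cdot)$ satisfies
\begin{equation}\label{mini}
\Big|\frac m{m^\ideal}-1\Big|^2\leq C\rho,\qquad
H\Big(\frac{\vect\rho}m;\frac{\vect\rho^\ideal}{m^\ideal}\Big)\leq C\rho .
\end{equation}
\end{theorem}

The limit $e_\infty:=\lim_kE_k/k$ is finite, and $\nu^*:=\inf_k(E_k-ke_\infty)$ is
positive \cite[Section 1.3]{JKM}.

\begin{theorem}\label{thm:three}
Assume Hypotheses~\ref{H1} and~\ref{H2}, and let $\eps>0$. There are $\beta_\eps$
and $C=C_\eps$ such that \eqref{free} and \eqref{mini} hold whenever
$\beta\geq\beta_\eps$ and $\rho<\e^{-\beta(\nu^*+\eps)}$.
\end{theorem}

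Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the other two in
Section~\ref{sec:cons}.

\subsection{Discussion}

\noindent The proof of \eqref{JKbound} in \cite{JK}, which is the only one we know
of, has three parts. Small clusters are confined to the cells of a grid, and the
mesh is optimised. Large clusters are handled by the uniform low-temperature
approximation \cite[Theorem 1.8]{JKM}, together with an inequality that restores the
mixing entropy. The two cases are then joined by the convexity of $f$ in
$(\rho,\vect\rho)$, also from \cite{JKM}.

None of these three steps is needed here. Clusters of all sizes are placed at random
in the same box, so the mixing entropy is exact from the start, and only the
probability that no two clusters touch has to be estimated. The exponent $1/(d+1)$
came from the grid and disappears with it. For potentials with a hard core, the
resulting order in \eqref{free} is optimal; see Appendix~\ref{app}.

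Several ingredients are known. The factorisation \eqref{factor} is classical in the
theory of physical clusters \cite{Hill,St63}. Dropping its last factor is how
$f\geq f^\ideal$ is obtained in \cite[Lemma 3.1]{JKM}, and the rate of the remaining
factor is stated in \cite[Section 1.5]{JK}. Inserting objects one at a time is the
standard way to bound a hard-sphere partition function from below; compare
\cite{W63}. Lemma~\ref{lem:shape}(i) is a version of
\cite[Lemmas 4.3 and 4.5]{JKM}, and we include a full proof. In
Section~\ref{sec:cons}, the form of the ideal minimiser is known from
\cite{BCP86,JK}, and the passage from \eqref{free} to \eqref{mini} follows
\cite{JK}. What we add is Proposition~\ref{prop:insert}, which treats small, large
and infinite clusters in one estimate.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent We express $\Delta$ through a probability, bound this probability in terms
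of the cost of making the large clusters compact, and then estimate that cost.
Throughout, $B_r$ is the closed ball of radius $r$ about the origin. The constants
$C$ may change from line to line. They do not depend on $\beta,\rho,K,k$ or
$\vect\rho$.

\subsection{Reduction to an avoidance probability}

A \emph{random $k$-cluster} is obtained by translating a random \emph{shape}
$(0,y_2,\dots,y_k)$, whose density is proportional to the integrand in \eqref{Zcl},
by an independent uniform point of $\Lambda$, called its \emph{root}. Let
$\vect n=(n_k)_k$ be a partition of $N$, that is, $n_k\in\N_0$ and $\sum_kkn_k=N$.
Take $n_k$ random $k$-clusters for each $k$, all independent. Let
$p_\Lambda(\vect n)$ be the probability that they all lie in $\Lambda$ and have
mutual distances greater than $R$.

There are $N!/\prod_k(k!^{n_k}n_k!)$ ways to divide the particle labels into blocks
of these sizes. Different clusters do not interact, so each division contributes
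$p_\Lambda(\vect n)\prod_k(k!\,|\Lambda|Z_k^\cl)^{n_k}$ to the configuration
integral. Hence
\begin{equation}\label{factor}
Z_\Lambda(\vect n):=Q_\Lambda\big(\{\vect n/|\Lambda|\}\big)
=\Big(\prod_k\frac{(|\Lambda|Z_k^\cl)^{n_k}}{n_k!}\Big)\,p_\Lambda(\vect n).
\end{equation}
We say that a sequence of partitions $\vect n$, of integers $N$ tending to infinity,
\emph{approximates} $\vect\rho$ if $n_k/|\Lambda|\to\rho_k$ for every $k$.

\begin{lemma}\label{lem:rate}
For every $\vect\rho\in\M_\rho$,
\[
\Delta(\vect\rho)=\inf\,\liminf\Big(-\frac1{|\Lambda|}\log p_\Lambda(\vect n)\Big),
\]
where the infimum is over the sequences approximating $\vect\rho$. In particular,
$\Delta(\vect\rho)\geq0$.
\end{lemma}

\begin{proof}
Let $O_j$ be the open ball of radius $1/j$ about $\vect\rho$ in a metric for the
product topology. By \eqref{LDP} and lower semicontinuity,
$-\beta f(\beta,\rho,\vect\rho)=\lim_j\limsup_N|\Lambda|^{-1}\log Q_\Lambda(O_j)$.
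Since $N$ has only $\e^{o(N)}$ partitions, we may replace $Q_\Lambda(O_j)$ by its
largest term $Z_\Lambda(\vect n)$. Choosing for each $j$ a large $N$ that nearly
attains the upper limit, we find that $-\beta f(\beta,\rho,\vect\rho)$ is the
supremum of $\limsup|\Lambda|^{-1}\log Z_\Lambda(\vect n)$ over approximating
sequences.

It remains to show that, along any such sequence, the product in \eqref{factor} has
exponential rate $-\beta f^\ideal(\beta,\rho,\vect\rho)$. Its logarithm, divided by
$|\Lambda|$, equals
\[
-\beta\rho f_\infty^\cl-\beta\sum_k\frac{kn_k}{|\Lambda|}(f_k^\cl-f_\infty^\cl)
+\sum_k\frac1{|\Lambda|}\log\frac{|\Lambda|^{n_k}}{n_k!}.
\]
By Stirling's formula, the termwise limit is $-\beta f^\ideal(\beta,\rho,\vect\rho)$.
The tails $k>J$ of both sums vanish uniformly as $J\to\infty$. Indeed, the first is
bounded by $\rho\sup_{k>J}|f_k^\cl-f_\infty^\cl|$. For the second, the inequalities
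$n_k\leq|\Lambda|$ and $x^n/n!\leq\e^x$ give
$1\leq|\Lambda|^{n_k}/n_k!\leq k^{2n_k}\e^{|\Lambda|/k^2}$, so it lies between $0$
and $2\rho\sup_{k>J}k^{-1}\log k+1/J$.
\end{proof}

\subsection{Insertion of the clusters}

Fix $a>0$. Call the shape of a $k$-cluster \emph{compact} if it lies in
$B_{ak^{1/d}}$, and write $\e^{-k\gamma_k}$ for the probability of this event. Put
$\gamma_0:=0$ and $\gamma_\infty:=\limsup_k\gamma_k$.

\begin{prop}\label{prop:insert}
There is $\rho_0=\rho_0(a,R,d)>0$ with the following property. If
$\sup_k\gamma_k<\infty$, $K\in\N$ and $K\rho\leq\rho_0$, then for all
$\vect\rho\in\M_\rho$,
\begin{equation}\label{key}
\Delta(\vect\rho)\leq2|B_R|\,\rho_{\leq K}(\rho-\rho_\infty)
+2|B_a|\,m_{\leq K}\,\rho_\infty
+\sum_{k>K}\rho_k(k\gamma_k+\log2)+\rho_\infty\gamma_\infty .
\end{equation}
\end{prop}

\begin{proof}
Take $\lfloor\rho_k|\Lambda|\rfloor$ clusters of size $k$ for each $k$, and put the
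remaining $\ell$ particles, if any, into one \emph{extra} cluster. These partitions
$\vect n$ approximate $\vect\rho$, and $\ell/|\Lambda|\to\rho_\infty$ by dominated
convergence. Call the extra cluster and the clusters of size greater than $K$
\emph{large}, and the others \emph{small}.

Condition on all the shapes, and suppose that the large ones are compact. Reveal the
roots one at a time: first those of the large clusters, in order of decreasing size,
then those of the small ones. A cluster \emph{fails} if it is not contained in
$\Lambda$ or comes within distance $R$ of an earlier cluster. We bound the
probability of failure, given the earlier roots.

A large $k$-cluster can fail only if its root is within
$ak^{1/d}\leq a\rho^{1/d}L$ of $\partial\Lambda$, or within $(2a+R)j^{1/d}$ of the
root of an earlier cluster of size $j$. Here we used that $j\geq k$. The sizes $j$
add up to at most $N$, so for small $\rho_0$ the probability of failure is at most
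\[
2da\rho^{1/d}+|B_{2a+R}|\,\rho\leq\tfrac12 .
\]

A small $k$-cluster lies within $(K-1)R$ of its root. It therefore leaves $\Lambda$
with probability at most $2dKR/L$, and comes within $R$ of the extra cluster with
probability at most $|B_{a\ell^{1/d}+KR}|/|\Lambda|$. There are at most $N-\ell$
other earlier particles, and each of its $k$ particles comes within $R$ of a given
one with probability at most $|B_R|/|\Lambda|$. So it fails with probability at most
$\theta_k+o(1)$ as $N\to\infty$, where, for small $\rho_0$,
\[
\theta_k:=k|B_R|(\rho-\rho_\infty)+|B_a|\rho_\infty\leq\tfrac12 .
\]

Multiplying the probabilities of the compact shapes and of the successful
insertions gives
\[
p_\Lambda(\vect n)\geq\tfrac12\e^{-\ell\gamma_\ell}
\prod_{k>K}\big(\tfrac12\e^{-k\gamma_k}\big)^{\rho_k|\Lambda|}
\prod_{k\leq K}\big(1-\theta_k-o(1)\big)^{\rho_k|\Lambda|}.
\]
Now apply Lemma~\ref{lem:rate}, using $-\log(1-\theta_k)\leq2\theta_k$ and
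$\limsup\ell\gamma_\ell/|\Lambda|\leq\rho_\infty\gamma_\infty$.
\end{proof}

\subsection{The cost of a compact shape}

A connected configuration contains one of the $k^{k-2}$ trees on its labels.
Integrating along the edges of each tree, we get
\begin{equation}\label{tree}
Z_k^\cl\leq\frac{k^{k-2}}{k!}|B_R|^{k-1}\e^{-\beta E_k}\leq\e^{Ck-\beta E_k}.
\end{equation}

\begin{lemma}\label{lem:shape}
If $a$ is fixed large enough, the following holds for all large $\beta$.
\begin{itemize}
\item[(i)] Under Hypotheses~\ref{H1} and~\ref{H2}, we have $\gamma_k\leq C\log\beta$
and $|\log Z_k^\cl+\beta E_k|\leq Ck\log\beta$ for all $k$.
\item[(ii)] Under Hypothesis~\ref{H3}, all $\gamma_k$ are finite and
$\gamma_\infty=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\vect x$ be a ground state of $U_k$ with $x_1=0$. It is connected by edges
of length at most $b$. Otherwise it would split into two groups at distance greater
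than $b$, and translating one group until this distance lies in $(b-\delta,b)$ would
lower the energy.

Let $\alpha$ be the H\"older exponent of $v$ and put $\eta:=\beta^{-1/\alpha}$. Take
$\beta$ so large that $1+2\eta\leq\min(2,R/b)$. Consider the shapes $\vect y$ with
$y_1=0$ and $|y_i-(1+\eta)x_i|\leq\eta r_{\min}/2$ for $i\geq2$. Since
$|x_i-x_j|\geq r_{\min}$ for $i\neq j$, they satisfy
\[
|x_i-x_j|\leq|y_i-y_j|\leq(1+2\eta)|x_i-x_j| .
\]
Thus $\vect y$ is connected, and it is compact if $a\geq2c_2$. Pairs with
$|x_i-x_j|>b$ contribute neither to $U_k(\vect x)$ nor to $U_k(\vect y)$. There are
at most $(1+2b/r_{\min})^dk$ other pairs, and the energy of each changes by at most
$C\eta^\alpha=C/\beta$. Hence $\beta U_k(\vect y)\leq\beta E_k+Ck$. The balls in
which $y_2,\dots,y_k$ range are disjoint, so the $(k-1)!$ relabellings of these
particles give disjoint sets of shapes. It follows that
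\[
\e^{-k\gamma_k}Z_k^\cl\geq\frac1k\,|B_{\eta r_{\min}/2}|^{k-1}\e^{-\beta E_k-Ck}
\geq\beta^{-Ck}\e^{-\beta E_k}.
\]
Together with \eqref{tree} and $\gamma_k\geq0$, this gives both claims.

(ii) If $a\geq c_3\sqrt d$, every $k$-cluster in a cube of side $c_3k^{1/d}$ has a
compact shape. Hence $Z_k^{\cl,c_3k^{1/d}}\leq\e^{-k\gamma_k}Z_k^\cl$, and
Hypothesis~\ref{H3} gives $\gamma_k\to0$. The finite set of $k$ with
$\gamma_k=\infty$ does not depend on $\beta$, and it becomes empty when $a$ is
enlarged.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is in Lemma~\ref{lem:rate}. For the upper bounds, fix $a$ as in
Lemma~\ref{lem:shape}, take $\overline\rho\leq\rho_0$, and take $\overline\beta\geq\e$
large. Insert $\gamma_k\leq C\log\beta$ and
$\rho_{\leq K}(\rho-\rho_\infty)\leq\rho_{\leq K}^2+\rho_{>K}$ into \eqref{key}:
\[
\Delta(\vect\rho)\leq C\big(\rho_{\leq K}^2+\rho_{>K}\log\beta
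+m_{\leq K}\,\rho_\infty\big)+\rho_\infty\gamma_\infty .
\]
Since $m_{\leq K}\leq1$ and $\gamma_\infty\leq C\log\beta$, this gives
\eqref{main1}. Under Hypothesis~\ref{H3} we have $\gamma_\infty=0$, which gives
\eqref{main2}.
\end{proof}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:three}}\label{sec:cons}

\noindent Both theorems follow by applying Proposition~\ref{prop:insert} to a
truncation of $\vect\rho^\ideal$. In the setting of Theorem~\ref{thm:three},
constants may depend on $\eps$, and $\rho$ is small because $\beta$ is large.

\subsection{The ideal minimiser and its tail}

Put $w_k:=Z_k^\cl\,\e^{\beta kf_\infty^\cl}$, so that $w_k=\e^{o(k)}$. Let $t\geq0$
be the smallest number with $\sum_kkw_k\e^{-tk}\leq\rho$, and put
$\sigma_k:=w_k\e^{-tk}$. If $t>0$, then $\sum_kk\sigma_k=\rho$ by continuity.
Substituting into the definition of $f^\ideal$ gives, for $\vect\rho\in\M_\rho$,
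\begin{equation}\label{entropy}
\beta\big[f^\ideal(\beta,\rho,\vect\rho)-f^\ideal(\beta,\rho,\vect\sigma)\big]
=H(\vect\rho;\vect\sigma)+t\rho_\infty .
\end{equation}
Thus $\vect\sigma$ is the unique minimiser $\vect\rho^\ideal$.

\begin{lemma}\label{lem:tail}
In the setting of either theorem there is $k_0$, independent of $\beta$ and $\rho$,
such that for all large $\beta$,
\[
\sigma_k\leq\sigma_1\,\e^{-t-\sqrt k},\qquad k\geq k_0 .
\]
In the setting of Theorem~\ref{thm:three} we also have $t\geq c\beta$ for a constant
$c>0$.
\end{lemma}

\begin{proof}
By \eqref{tree} and stability, $w_1=\e^{\beta f_\infty^\cl}\geq\e^{-C\beta}$ for
$\beta\geq1$. Therefore
\begin{equation}\label{ratio}
\sigma_k/\sigma_1\leq w_k\,\e^{C\beta-(k-1)t}.
\end{equation}
In the setting of Theorem~\ref{thm:two} we have $w_k\leq\e^{-c_4\beta\sqrt k}$, and
the claim follows.

In the setting of Theorem~\ref{thm:three}, Lemma~\ref{lem:shape}(i) and its limit as
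$k\to\infty$ give
\[
|\log w_k+\beta(E_k-ke_\infty)|\leq Ck\log\beta .
\]
Fix $j$ with $E_j-je_\infty\leq\nu^*+\eps/2$. From
$\sigma_j\leq\rho<\e^{-\beta(\nu^*+\eps)}$ we get
$jt\geq\beta\eps/2-Cj\log\beta$, so $t\geq c\beta$ for large $\beta$. As
$E_k\geq ke_\infty$, we then have $w_k\leq\beta^{Ck}\leq\e^{tk/2}$. Now
\eqref{ratio} gives $\sigma_k/\sigma_1\leq\e^{-t(k/2-C)}$, which implies the claim
once $t\geq1$.
\end{proof}

\subsection{Free energy}

The lower bound in \eqref{free} follows from $\Delta\geq0$. For the upper bound, fix
$a$ as in Lemma~\ref{lem:shape}, and let $\rho$ be so small that
$K:=\lfloor\rho_0/\rho\rfloor\geq k_0$. Put $s:=\sum_{k>K}k\sigma_k$.
Lemma~\ref{lem:tail} and $\sigma_1\leq m^\ideal$ give
\begin{equation}\label{moments}
\sum_kk\sigma_k\leq Cm^\ideal,\qquad
(1+t)s\leq\frac\rho{\rho_0}\sum_{k>K}k^2(1+t)\sigma_k\leq C\rho\,m^\ideal .
\end{equation}
Let $\rho_k:=\sigma_k\ind\{k\leq K\}$. For this sequence
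$H(\vect\rho;\vect\sigma)\leq s$ and $t\rho_\infty=ts$. Adding \eqref{entropy} and
\eqref{key}, we obtain
\[
\beta\big[f(\beta,\rho)-f^\ideal(\beta,\rho)\big]
\leq(1+t)s+C\rho\sum_kk\sigma_k+\rho_\infty\gamma_\infty .
\]
In the setting of Theorem~\ref{thm:two}, $\gamma_\infty=0$. In that of
Theorem~\ref{thm:three}, $t\geq c\beta>0$, so $\rho_\infty=s$ and
$\gamma_\infty\leq C\log\beta\leq Ct$. In both cases \eqref{moments} gives
\eqref{free}.\qed

\subsection{Minimisers}

Now let $\vect\rho$ minimise $f(\beta,\rho,\cdot)$. Then
$f^\ideal(\beta,\rho,\vect\rho)\leq f(\beta,\rho)$, so \eqref{entropy} and
\eqref{free} give $H(\vect\rho;\vect\sigma)\leq C\rho\,m^\ideal$. For small $\rho$
this excludes $m=0$. With $x:=m/m^\ideal$ it reads
\[
(1-x+x\log x)+x\,H\Big(\frac{\vect\rho}m;\frac{\vect\sigma}{m^\ideal}\Big)\leq C\rho .
\]
Both terms are nonnegative, and the first is at least $(\sqrt x-1)^2$. For small
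$\rho$ we therefore have $x\in[\frac12,2]$, and \eqref{mini} follows.\qed

\appendix

\section{A lower bound and a counterexample}\label{app}

\noindent For potentials with a hard core, insertion also bounds $\Delta$ from below.

\begin{prop}\label{prop:lower}
Suppose that $r_\hc>0$, and put $\omega:=2^{-d}|B_{r_\hc/2}|$. Then
$\Delta(\vect\rho)\geq\frac12\omega\,m\rho$ for all $\beta>0$ and
$\vect\rho\in\M_\rho$.
\end{prop}

\begin{proof}
Let $\vect n$ be a partition of $N$ with $M$ parts, and let $L\geq r_\hc$. Reveal
the random clusters in order of decreasing size. The first $i$ of them contain at
least $iN/M$ particles. If none of these clusters has failed, the balls of radius
$r_\hc/2$ about their particles are almost surely disjoint, and each covers volume
at least $\omega$ in $\Lambda$. The next root must avoid all these balls. Hence
\[
p_\Lambda(\vect n)\leq\prod_{i=0}^{M-1}\e^{-\omega\rho i/M}=\e^{-\omega\rho(M-1)/2}.
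\]
Along any sequence approximating $\vect\rho$, Fatou's lemma gives
$\liminf M/|\Lambda|\geq m$. Now apply Lemma~\ref{lem:rate}.
\end{proof}

Applied to a minimiser of $f(\beta,\rho,\cdot)$ and combined with \eqref{mini}, this
shows that the upper bound in \eqref{free} has the exact order when $r_\hc>0$.

It also refutes the last sentence of \cite[Theorem 1.1]{JK}. Fix a large $\beta$ and
a small $\rho$, and take $K=1$ and $\vect\rho=(u,0,0,\dots)$ with $0<u<\rho$. That
sentence and Proposition~\ref{prop:lower} would give
\[
\tfrac12\omega\rho\,u\leq\Delta(\vect\rho)\leq Cu^{(d+2)/(d+1)},
\]
which is impossible as $u\downarrow0$. So the sentence fails for every hard-core
potential that satisfies Hypotheses~\ref{H1}--\ref{H3}.

Such potentials exist. Take $d=1$ and
\[
v=\infty\ \text{ on }[0,2],\qquad
v(r)=\frac{(r-\frac52)(r-3)}{r-2}\ \text{ on }(2,3],\qquad
v=0\ \text{ on }(3,\infty).
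\]
In a configuration of finite energy only consecutive particles interact. Thus
Assumption~(V) holds, and the ground states are the chains in which every gap equals
the minimiser $2+1/\sqrt2$ of $v$. This gives Hypotheses~\ref{H1} and~\ref{H2} with
$r_{\min}=5/2$ and $c_2=3$. A $k$-cluster rooted in the middle third of $[0,3Rk]$
lies in that interval, so $\frac13Z_k^\cl\leq Z_k^{\cl,3Rk}\leq Z_k^\cl$, and
Hypothesis~\ref{H3} holds with $c_3=3R$.

\begin{thebibliography}{BCP86}

\bibitem[BCP86]{BCP86}
J.~M. Ball, J.~Carr and O.~Penrose,
The Becker--D\"oring cluster equations: basic properties and asymptotic behaviour
of solutions,
\emph{Comm. Math. Phys.} \textbf{104} (1986), 657--692.

\bibitem[DS84]{DS84}
R.~Dickman and W.~C. Schieve,
Proof of the existence of the cluster free energy,
\emph{J. Stat. Phys.} \textbf{36} (1984).

\bibitem[H56]{Hill}
T.~L. Hill,
\emph{Statistical Mechanics: Principles and Selected Applications},
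McGraw-Hill, New York, 1956.

\bibitem[JK12]{JK}
S.~Jansen and W.~K\"onig,
Ideal mixture approximation of cluster size distributions at low density,
\emph{J. Stat. Phys.} \textbf{147} (2012), 963--980; arXiv:1112.4725.

\bibitem[JKM15]{JKM}
S.~Jansen, W.~K\"onig and B.~Metzger,
Large deviations for cluster size distributions in a continuous classical many-body
system,
\emph{Ann. Appl. Probab.} \textbf{25} (2015), 930--973; arXiv:1107.3670.

\bibitem[S63]{St63}
F.~H. Stillinger,
Rigorous basis of the Frenkel--Band theory of association equilibrium,
\emph{J. Chem. Phys.} \textbf{38} (1963), 1486--1494.

\bibitem[W63]{W63}
B.~Widom,
Some topics in the theory of fluids,
\emph{J. Chem. Phys.} \textbf{39} (1963), 2808--2812.

\end{thebibliography}

\end{document}
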